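\documentclass[10pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}{Question}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\F}{\mathcal F}
\newcommand{\NN}{\mathcal N}
\newcommand{\MM}{\mathcal M}
\newcommand{\TT}{\mathcal T}
\newcommand{\absamen}{\mathfrak{aa}}
\newcommand{\desc}{\operatorname{desc}}
\newcommand{\pred}{\operatorname{pred}}

\begin{document}

\title[Sharp constants for canonical embeddings]{Sharp constants for the canonical embedding of Lipschitz-free $p$-spaces}
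\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{46A16, 46B80, 46B85}
\keywords{Quasi-Banach space, Lipschitz-free $p$-space, $p$-amenability, random retraction}

\begin{abstract}
Let $0<p\leq q\leq 1$ with $p<1$, and let $\NN\subset\MM$ be $q$-metric spaces. We prove that the canonical embedding of $\F_p(\NN)$ into $\F_p(\MM)$ has distortion at most $(2e)^{1/q}$. For metric spaces this is a bound independent of $p$, and $2e$ is the least such bound. C\'uth and Raunig asked whether the distortion is at most $2^{1/q}$. We show that the answer is negative for every $p$ and $q$, although this bound is asymptotically correct when $q$ is fixed and $p\to0$. For $p$-metric spaces and $\log_2(\sqrt5-1)\leq p\leq\log_2(4/3)$ we find the optimal constant, which is $(1-2^{p-1})^{-1/p}$.
\end{abstract}
\maketitle

\section*{Introduction}

The Lipschitz-free $p$-space $\F_p(\MM)$, $0<p\leq1$, linearizes Lipschitz maps from a $p$-metric space $\MM$ into $p$-Banach spaces. For $p<1$ these spaces were introduced by Albiac and Kalton \cite{AK09}, and their general theory goes back to \cite{AACD}. Every inclusion $j\colon\NN\to\MM$ induces a contraction $L_j\colon\F_p(\NN)\to\F_p(\MM)$, called the canonical embedding. It is an isometry if $p=1$, but need not be one if $p<1$, see \cite[Theorem 6.1]{AACD}. Thus any argument which passes between a space and its subsets loses the factor $\|L_j^{-1}\|$; see \cite{AAC} for recent examples. This paper is about the size of that factor. We write $\absamen_p^q$ for the supremum of $\|L_j^{-1}\|$ over all $q$-metric spaces $\NN\subset\MM$, where $p\leq q\leq 1$.

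The first upper bound is due to C\'uth and Raunig \cite[Theorem 3.21]{CR}. They combined a reduction to trees with an extension theorem of B\'ima \cite{Bima} and obtained
\[
\absamen_p^1\leq 7\cdot12^{1/p-1}
\]
for metric spaces. Recently Albiac and Ansorena \cite[Theorem 3.5]{AA} covered all $p$-metric spaces, proving $\absamen_p^p\leq A^{1/p}$ with an explicit constant $A\approx 2.8\cdot10^4$. In the other direction, $\absamen_p^q\geq2^{1/q}$ for $p<1$ by \cite[Proposition 3.18]{CR}. On the basis of extensive computer experiments, \cite[Question 1]{CR} asks whether $2^{1/q}$ is the true value, at least for $q=1$ or $q=p$. Note that for metric spaces both upper bounds grow exponentially in $1/p$, while the lower bound is $2$.

Our first result removes the dependence on $p$, and does so with the best constant.

\begin{thmx}[see Theorem~\ref{thm:upper} and Corollary~\ref{cor:sharp}]\label{thmx:main}
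Let $0<p\leq q\leq1$ and let $\NN\subset\MM$ be $q$-metric spaces. Then the canonical embedding $L_j\colon\F_p(\NN)\to\F_p(\MM)$ satisfies
\[
\|L_j^{-1}\|\leq(2e)^{1/q}.
\]
The number $2e$ cannot be decreased, either for $q=1$ or for $q=p$, because
\[
\lim_{p\to1^-}\absamen_p^1=\lim_{p\to1^-}\absamen_p^p=2e.
\]
\end{thmx}

This already answers \cite[Question 1]{CR} in the negative for $p$ close to $1$. In fact the answer is negative in the whole range, and for $q=p$ the proposed bound fails even up to a multiplicative constant.

\begin{thmx}[see Theorem~\ref{thm:strict} and Proposition~\ref{prop:exponential}]\label{thmx:question}
We have $\absamen_p^q>2^{1/q}$ whenever $0<p\leq q\leq1$ and $p<1$. For fixed $q$ we have $\lim_{p\to0}\absamen_p^q=2^{1/q}$, whereas $\absamen_p^p\geq2.01^{1/p}$ for every $p\in(0,1)$.
\end{thmx}

Finally, we compute the constant for $p$-metric spaces on an interval of exponents.

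\begin{thmx}[see Corollary~\ref{cor:exact}]\label{thmx:exact}
Put $p_0:=\log_2(\sqrt5-1)\approx0.306$ and $p_1:=\log_2(4/3)\approx0.415$. Then
\[
\absamen_p^p=\big(1-2^{p-1}\big)^{-1/p},\qquad p\in[p_0,p_1].
\]
The inequality $\leq$ holds for all $p\in[p_0,1)$, and the inequality $\geq$ for all $p\in(0,p_1]$.
\end{thmx}

\noindent Some restriction on $p$ is necessary here: the formula fails near $1$ by Theorem~\ref{thmx:main} and near $0$ by Theorem~\ref{thmx:question}. We have not determined $\absamen_p^q$ for the remaining pairs $(p,q)$ with $p<1$.

All the proofs rest on the formula of C\'uth and Raunig which expresses the norm of $\F_p(\MM)$ as a minimum over trees. For $q=p$ it turns our problem into a comparison of Gilbert's minimum cost networks \cite{Gilbert} with and without additional branching points. To prove Theorem~\ref{thmx:main} we map an optimal tree into $\NN$ by a random retraction. Random retractions are a standard tool in extension problems \cite{CKR,LN}, and for trees the methods of \cite{LN} provide them with some universal constant. Averaging over them plays the same role as the $L_p$-valued extensions in \cite{AA}. Our construction is related to Gupta's removal of Steiner points from trees \cite{Gupta}, and the number $e$ comes from the familiar device of shifting geometric scales at random, used e.g.\ in \cite{CNS}. The point is to arrange these ideas so that nothing is lost, and to prove a matching lower bound. The upper bound in Theorem~\ref{thmx:exact} needs a different argument, which takes the coefficients of the vector into account.

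Section~\ref{sec:prelim} fixes the notation and states the two results of \cite{CR} that we use. The random retractions are constructed in Section~\ref{sec:retractions}, and Section~\ref{sec:lower} contains the examples. Theorem~\ref{thmx:exact} is proved in Section~\ref{sec:exact}, and Section~\ref{sec:open} lists what remains open.

\section{Preliminaries and notation}\label{sec:prelim}

We follow the notation of \cite{CR}, and all scalars are real. A pair $(\MM,d)$ is a $q$-metric space if $d^q$ is a metric. It is then a $p$-metric space for every $p\leq q$. Our spaces have a base point $0$, which belongs to all the subspaces considered. For a finitely supported $a\in\R^\MM$ we write $\mu_a:=\sum_x a_x\delta(x)$, where $\delta(0)=0$. The space $\F_p(\MM)$ is the completion of the space of these vectors under the $p$-norm
\[
\|\mu_a\|_{\F_p(\MM)}:=\sup\Big\|\sum_x a_xf(x)\Big\|_Y,
\]
where $Y$ runs through $p$-Banach spaces and $f\colon\MM\to Y$ through $1$-Lipschitz maps with $f(0)=0$. In particular, $\|\cdot\|^p_{\F_p(\MM)}$ is subadditive and $\|\delta(x)-\delta(y)\|_{\F_p(\MM)}=d(x,y)$, see \cite[Section 4]{AACD}. If $\NN\subset\MM$, elements of $\R^\NN$ are extended to $\MM$ by zero.

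\begin{definition}\label{def:aa}
For $0<p\leq q\leq1$, let $\absamen_p^q$ be the least $C\in[1,\infty]$ such that
\[
\|\mu_a\|_{\F_p(\NN)}\leq C\|\mu_a\|_{\F_p(\MM)}
\]
for all $q$-metric spaces $0\in\NN\subset\MM$ and all finitely supported $a\in\R^\NN$.
\end{definition}

\begin{fact}[{\cite[Fact 1.1]{CR}}]\label{fact:finite}
The norm $\|\mu_a\|_{\F_p(\MM)}$ is the infimum of $\|\mu_a\|_{\F_p(\MM')}$ over the finite sets $\MM'\subset\MM$ which contain $0$ and the support of $a$.
\end{fact}

Since $\|\mu_a\|_{\F_p(\NN)}\leq\|\mu_a\|_{\F_p(\NN\cap\MM')}$, it follows that finite spaces $\MM$ suffice in Definition~\ref{def:aa}. Hence $\absamen_p^q$ is the quantity denoted by $\sup_n\absamen_p^q(n)$ in \cite{CR}.

For finite $\MM$, let $\TT(\MM)$ be the set of trees with vertex set $\MM$ and root $0$. Given $T\in\TT(\MM)$, we write $\pred_T(x)$ for the parent of a vertex $x\neq0$, $\desc_T(x)$ for the set of children of $x$, and $V_x^T$ for the set consisting of $x$ and all its descendants. For $a\in\R^\MM$ put
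\[
c_T(x,a):=\sum_{y\in V_x^T}a_y,\qquad
T(a)^p:=\sum_{x\in\MM\setminus\{0\}}|c_T(x,a)|^p\,d^p(x,\pred_T(x)).
\]

\begin{theorem}[{\cite[Theorem 2.2]{CR}}]\label{thm:formula}
If $\MM$ is a finite pointed $p$-metric space and $a\in\R^\MM$, then $\|\mu_a\|_{\F_p(\MM)}=\min\{T(a)\colon T\in\TT(\MM)\}$.
\end{theorem}

Whenever $p\leq q$ and a $q$-metric $d$ are given, we put
\[
\rho:=d^q,\qquad\alpha:=p/q.
\]
Thus $\rho$ is a metric, $\alpha\in(0,1]$ and $d^p=\rho^\alpha$.

\section{Random retractions along a tree}\label{sec:retractions}

This section contains the upper bounds in Theorems~\ref{thmx:main} and~\ref{thmx:question}. Both follow from Proposition~\ref{prop:retraction}, whose second part uses an elementary inequality.

\begin{lemma}\label{lem:elementary}
Let $\alpha\in(0,1)$, $s\in[0,1]$, $x:=s^\alpha$ and $y:=(1-s)^\alpha$. Then
\[
2^\alpha(2-2^\alpha)xy\leq x+y-1.
\]
\end{lemma}
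\begin{proof}
We may assume that $0<s<1$. The claim then reads $(1/x-1)(1/y-1)\leq(2^\alpha-1)^2$. This is the inequality $\psi(t)+\psi(-t)\leq2\psi(0)$, where $\psi(t):=\log((1+e^t)^\alpha-1)$ and $e^t=(1-s)/s$. The function
\[
\frac{\alpha}{\psi'(t)}=1-\frac{(1+e^t)^{1-\alpha}-1}{e^t}
\]
is positive, and it is increasing because $\xi\mapsto(1+\xi)^{1-\alpha}$ is concave. So $\psi$ is concave, and the claim follows.
\end{proof}

By a \emph{retraction} we mean any map $R\colon\MM\to\NN$ which is the identity on $\NN$.

\begin{proposition}\label{prop:retraction}
Let $(\MM,\rho)$ be a finite metric space, $0\in\NN\subset\MM$ and $T\in\TT(\MM)$.
\begin{enumerate}[(a)]
\item\label{it:2e} There is a random retraction $R\colon\MM\to\NN$ such that, for every edge $\{u,v\}$ of $T$,
\[
\E\,\rho(R(u),R(v))\leq2e\,\rho(u,v).
\]
\item\label{it:alpha} For every $\alpha\in(0,1)$ there is a random retraction $R\colon\MM\to\NN$ such that, for every edge $\{u,v\}$ of $T$,
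\[
\E\,\rho^\alpha(R(u),R(v))\leq\frac{\rho^\alpha(u,v)}{2-2^\alpha}.
\]
\end{enumerate}
\end{proposition}
\begin{proof}
For $v\in\MM$ put $h(v):=\rho(v,\NN)$ and fix $n(v)\in\NN$ with $\rho(v,n(v))=h(v)$. For $v\neq0$ we always write $u:=\pred_T(v)$, and we put
\[
g_v:=h(v)+\rho(u,v),\qquad s_v:=h(v)/g_v\in[0,1).
\]
Note that $h(u)\leq g_v$ and $(1-s_v)g_v=\rho(u,v)$.

We set $R(0):=0$ and proceed away from the root. At a vertex $v\neq0$ we either \emph{keep} the value, $R(v):=R(u)$, or \emph{reset} it, $R(v):=n(v)$. The two parts differ only in the rule for this decision. Both rules always reset when $s_v=0$, that is, when $v\in\NN$. Hence $R$ is a retraction. Consider the random variables
\[
X_v:=\rho(v,R(v))+h(v),\qquad W_v:=\rho(u,R(u))+g_v.
\]
We have $X_0=0$, and the triangle inequality gives
\begin{equation}\label{eq:keepReset}
\begin{aligned}
&X_v\leq W_v&&\text{and}\quad\rho(R(u),R(v))=0&&\text{if we keep at }v,\\
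&X_v=2h(v)&&\text{and}\quad\rho(R(u),R(v))\leq W_v&&\text{if we reset at }v.
\end{aligned}
\end{equation}

\ref{it:2e}: Put $\tau_v:=\min\{1,\log(1/s_v)\}$, where $\log(1/0)=\infty$. Let $\theta_0$ be uniformly distributed on $[0,1)$, and let $\theta_v$ be the fractional part of $\theta_u+\tau_v$. Then every $\theta_v$ is uniformly distributed on $[0,1)$. We reset at $v$ if and only if $\theta_u+\tau_v\geq1$.

We \emph{claim} that $X_v\leq2e^{\theta_v}h(v)$ for all $v$. This is true at the root. If it is true at $u$, then
\begin{equation}\label{eq:W}
W_v=X_u+(g_v-h(u))\leq2e^{\theta_u}g_v.
\end{equation}
If we reset at $v$, the claim for $v$ is clear from \eqref{eq:keepReset}. If we keep, then $\tau_v<1$, so $g_v=e^{\tau_v}h(v)$, and $\theta_v=\theta_u+\tau_v$. Hence $X_v\leq W_v\leq2e^{\theta_v}h(v)$. This proves the claim, and with it \eqref{eq:W} for all $v\neq0$. Therefore
\[
\E\,\rho(R(u),R(v))\leq2g_v\int_{1-\tau_v}^1e^\theta\,d\theta=2e\,g_v(1-e^{-\tau_v})\leq2e\,g_v(1-s_v)=2e\,\rho(u,v).
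\]

\ref{it:alpha}: We reset at $v$ with probability $(1-s_v)^\alpha$, independently for different vertices. Put $K:=1/(2-2^\alpha)\geq1$. We \emph{claim} that $\E X_v^\alpha\leq Kh(v)^\alpha$ for all $v$. This is true at the root. Suppose it is true at $u$. If $u\in\NN$, then $W_v=g_v$, and otherwise $W_v\leq X_u\,g_v/h(u)$. In both cases $\E W_v^\alpha\leq Kg_v^\alpha$. The decision at $v$ is independent of $W_v$. So, with $x:=s_v^\alpha$ and $y:=(1-s_v)^\alpha$, we get from \eqref{eq:keepReset} and Lemma~\ref{lem:elementary} that
\[
\E X_v^\alpha\leq\big((1-y)K+2^\alpha xy\big)g_v^\alpha\leq Kxg_v^\alpha=Kh(v)^\alpha.
\]
This proves the claim. Finally,
\[
\E\,\rho^\alpha(R(u),R(v))\leq y\,\E W_v^\alpha\leq Kyg_v^\alpha=K\rho^\alpha(u,v).\qedhere
\]
\end{proof}

\begin{theorem}\label{thm:upper}
For $0<p\leq q\leq1$ we have $\absamen_p^q\leq(2e)^{1/q}$. If $p<q$, we also have $\absamen_p^q\leq(2-2^{p/q})^{-1/p}$.
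\end{theorem}
\begin{proof}
Let $0\in\NN\subset\MM$ be finite $q$-metric spaces and $a\in\R^\NN$. By Theorem~\ref{thm:formula} there is $T\in\TT(\MM)$ with $T(a)=\|\mu_a\|_{\F_p(\MM)}$. Let $R\colon\MM\to\NN$ be a retraction. For $y\in\NN$, the vector $\delta(y)$ is the sum of $\delta(R(v))-\delta(R(\pred_T(v)))$ over the vertices $v\neq0$ on the path from $0$ to $y$. Hence in $\F_p(\NN)$ we have
\[
\mu_a=\sum_{v\neq0}c_T(v,a)\big(\delta(R(v))-\delta(R(\pred_T(v)))\big),
\]
and so
\begin{equation}\label{eq:push}
\|\mu_a\|_{\F_p(\NN)}^p\leq\sum_{v\neq0}|c_T(v,a)|^p\rho^\alpha\big(R(v),R(\pred_T(v))\big).
\end{equation}
For the random retraction from Proposition~\ref{prop:retraction}\ref{it:2e}, Jensen's inequality gives $\E\,\rho^\alpha(R(u),R(v))\leq(2e)^\alpha d^p(u,v)$ on the edges of $T$. Taking expectations in \eqref{eq:push} we obtain $\|\mu_a\|^p_{\F_p(\NN)}\leq(2e)^\alpha T(a)^p$, which is the first estimate. The second one follows in the same way from Proposition~\ref{prop:retraction}\ref{it:alpha}.
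\end{proof}

\section{Lower estimates of \texorpdfstring{$\absamen_p^q$}{aa(p,q)}}\label{sec:lower}

We now give three families of examples. Those in Subsection~\ref{subsec:binary} provide the lower bounds in Theorems~\ref{thmx:main} and~\ref{thmx:exact}, and those in Subsection~\ref{subsec:question} complete the proof of Theorem~\ref{thmx:question}.

In each example $\MM$ is the vertex set of a tree $T$ with root $0$ and prescribed edge lengths, $\rho$ is the path metric and $d=\rho^{1/q}$. The subspace $\NN$ consists of $0$ and the leaves (the vertices without children). By Theorem~\ref{thm:formula}, for $a\in\R^\NN$ with $\mu_a\neq 0$ we have
\begin{equation}\label{eq:lowerScheme}
(\absamen_p^q)^p\geq\frac{\min\{S(a)^p\colon S\in\TT(\NN)\}}{T(a)^p}.
\end{equation}

\subsection{Binary trees}\label{subsec:binary}
The edge lengths below are chosen so that all the inner levels of the tree contribute equally to $T(a)^p$.

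\begin{theorem}\label{thm:binary}
Let $0<p\leq q\leq1$ with $p<1$. Put $b:=2^{1-p}$ and $\kappa:=\min\{b^j/(j+1)\colon j=1,2,\ldots\}$. Then
\[
\absamen_p^q\geq\kappa^{1/p}\Big(\frac{2}{b^{q/p}-1}\Big)^{1/q}.
\]
\end{theorem}
\begin{proof}
Put $\beta:=b^{1/\alpha}$ and fix $n\geq2$. Take the complete binary tree with $2^n$ leaves, and number its levels so that the leaves have level $0$ and the top vertex has level $n$. The edges between levels $0$ and $1$ get length $\beta$. For $1\leq l<n$, the edges between levels $l$ and $l+1$ get length $\beta^l(\beta-1)$. We obtain $T$ by joining a new vertex $0$ to the top vertex by an edge of length $\beta^n$. Let $a$ be equal to $1$ at every leaf. Since $2^{n-l}2^{lp}b^l=2^n$ for all $l$,
\begin{equation}\label{eq:binaryT}
T(a)^p=2^n\big(b+(n-1)(\beta-1)^\alpha+1\big).
\end{equation}

For leaves $x,y$ let $\lambda(x,y)$ be the level of their nearest common ancestor, and put $\lambda(x,0)=\lambda(0,x):=n$ and $\lambda(0,0):=0$. Then $\lambda$ is an ultrametric on $\NN$, and $d^p(x,y)=2^\alpha b^{\lambda(x,y)}$ for distinct $x,y\in\NN$.

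Pick $S\in\TT(\NN)$. For $y\in\NN\setminus\{0\}$ put $m_y:=|V_y^S|$ and $l_y:=\lambda(y,\pred_S(y))\geq1$, so that $S(a)^p=2^\alpha\sum_ym_y^pb^{l_y}$. The ultrametric inequality yields
\[
\lambda(x,\pred_S(y))-\lambda(x,y)\leq(l_y-\lambda(x,y))^+,\qquad x\in\NN\setminus\{0\}.
\]
If we sum over the vertices $y\neq0$ on the path from $x$ to $0$ in $S$, the left-hand sides add up to $n$. Summing also over $x$, we obtain
\begin{equation}\label{eq:count}
\begin{split}
n2^n&\leq\sum_{y\neq0}\sum_{x\in V_y^S}(l_y-\lambda(x,y))^+
=\sum_{y\neq0}\sum_{i=0}^{l_y-1}\big|\{x\in V_y^S\colon\lambda(x,y)\leq i\}\big|\\
&\leq\sum_{y\neq0}\sum_{i=0}^{l_y-1}\min\{m_y,2^i\}.
\end{split}
\end{equation}

We \emph{claim} that for every integer $l\geq1$ and every real $m\geq1$,
\begin{equation}\label{eq:oneEdge}
\kappa\sum_{i=0}^{l-1}\min\{m,2^i\}\leq m^pb^l.
\end{equation}
The left-hand side is affine in $m$ between consecutive powers of $2$ and constant for $m\geq2^{l-1}$. The right-hand side is concave and increasing. So it is enough to consider $m=2^k$ with $0\leq k\leq l-1$. In this case the left-hand side is at most $\kappa(l-k+1)2^k\leq b^{l-k}2^k=m^pb^l$, as claimed.

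By \eqref{eq:count} and \eqref{eq:oneEdge}, $S(a)^p\geq2^\alpha\kappa n2^n$. We insert this and \eqref{eq:binaryT} into \eqref{eq:lowerScheme} and let $n\to\infty$. This gives $(\absamen_p^q)^p\geq\kappa\,(2/(\beta-1))^\alpha$.
\end{proof}

\begin{corollary}\label{cor:sharp}
As $p\to1^-$, we have $\absamen_p^q\to2e$ uniformly in $q\in[p,1]$.
\end{corollary}
\begin{proof}
Put $t:=\log b=(1-p)\log2$. Since $e^\xi\geq e\xi$ for all $\xi$, we have $b^{j+1}\geq e(j+1)t$, and so $\kappa\geq et/b$. Theorems~\ref{thm:upper} and~\ref{thm:binary} give
\[
(2e)^{1/q}\geq\absamen_p^q\geq\Big(\frac eb\Big)^{1/p}\Big(\frac{2t}{e^{tq/p}-1}\Big)^{1/q}t^{1/p-1/q}.
\]
As $p\to1^-$ we have $t\to0$, and the last factor tends to $1$ because $0\leq1/p-1/q\leq t/(p\log2)$. Hence both bounds tend to $2e$.
\end{proof}

In view of the proof of Theorem~\ref{thm:upper}, it follows that the constant $2e$ in Proposition~\ref{prop:retraction}\ref{it:2e} is optimal as well.

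\subsection{Comparison with \texorpdfstring{$2^{1/q}$}{2\^{}(1/q)}}\label{subsec:question}
The lower bound $2^{1/q}$ in \cite{CR} comes from a star, following \cite[Theorem 6.1]{AACD}. One more level of branching always improves it.

\begin{theorem}\label{thm:strict}
Let $0<p\leq q\leq1$ with $p<1$. Then $\absamen_p^q>2^{1/q}$. Moreover, $\lim_{p\to0}\absamen_p^q=2^{1/q}$ for every $q\in(0,1]$.
\end{theorem}
\begin{proof}
Fix $\eta\in(1,2^\alpha)$. As $0<p<1$, we can choose $k\in\N$ so large that
\begin{equation}\label{eq:choiceK}
2^\alpha m^p-1\geq\eta k^{p-1}m
\end{equation}
holds for $m=1$ and for $m=k$. By concavity it then holds for all $m\in[1,k]$.

Let $T$ have a central vertex, joined to $0$ by an edge of length $2$ and to $n$ further vertices by edges of length $1$. To each of these $n$ vertices we attach a \emph{group} of $k$ leaves by edges of length $1$. Two distinct points of $\NN$ are at $\rho$-distance $2$ if they lie in the same group, and at $\rho$-distance $4$ otherwise. If $a$ equals $1$ at every leaf, then
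\[
T(a)^p=n(k+k^p)+2^\alpha(nk)^p.
\]

Pick $S\in\TT(\NN)$ and a group $G$. Let $G':=\{y\in G\colon\pred_S(y)\notin G\}$. For $y\in G'$, let $k_y$ be the number of $x\in G$ such that $y$ is the first point of $G'$ on the path from $x$ to $0$ in $S$. Then $1\leq k_y\leq c_S(y,a)$ and $\sum_{y\in G'}k_y=k$. By \eqref{eq:choiceK}, the points of $G$ contribute to $S(a)^p$ at least
\[
2^\alpha|G\setminus G'|+4^\alpha\sum_{y\in G'}k_y^p=2^\alpha\Big(k+\sum_{y\in G'}(2^\alpha k_y^p-1)\Big)\geq2^\alpha(k+\eta k^p).
\]
Letting $n\to\infty$ in \eqref{eq:lowerScheme}, we get
\[
(\absamen_p^q)^p\geq2^\alpha\,\frac{k+\eta k^p}{k+k^p}>2^\alpha.
\]
The statement about the limit now follows from Theorem~\ref{thm:upper}, since $(2-2^{p/q})^{-1/p}\to2^{1/q}$ as $p\to0$.
\end{proof}

If $q$ tends to $0$ together with $p$, the behaviour is different. To see this we use coefficients of two different sizes.

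\begin{proposition}\label{prop:exponential}
For every $p\in(0,1)$ we have $\absamen_p^p\geq2.01^{1/p}$.
\end{proposition}
\begin{proof}
Here $q=p$, so $d^p=\rho$. Let $T$ have a central vertex, joined to $0$ by an edge of length $18$ and to vertices $v_1,\ldots,v_n$ by edges of length $1$. Each $v_i$ is joined to two vertices $v_{i1},v_{i2}$ by edges of length $1$. Each $v_{ij}$ is joined to a leaf $x_{ij}$ by an edge of length $18$ and to a leaf $y_{ij}$ by an edge of length $16$. Let $a$ be equal to $1$ at the points $x_{ij}$ and to $(3/4)^{1/p}$ at the points $y_{ij}$. Then
\[
T(a)^p\leq n(60+3\cdot4^p)+18(4n)^p.
\]
Distinct points of $\NN$ are at $\rho$-distance at least $34$, and $x_{ij}$ is at $\rho$-distance at least $38$ from every point of $\NN\setminus\{x_{ij},y_{i1},y_{i2}\}$.

Pick $S\in\TT(\NN)$ and $i\leq n$, and consider the contribution of $x_{i1},x_{i2},y_{i1},y_{i2}$ to $S(a)^p$. If neither $x_{i1}$ nor $x_{i2}$ has its parent in $\{y_{i1},y_{i2}\}$, it is at least $2\cdot38+2\cdot\frac34\cdot34=127$. Otherwise $c_S(y_{ij},a)\geq1$ for some $j$, and it is at least $(3+\frac34)\cdot34>127$. Letting $n\to\infty$ in \eqref{eq:lowerScheme}, we obtain
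\begin{equation}\label{eq:127}
(\absamen_p^p)^p\geq\frac{127}{60+3\cdot4^p}.
\end{equation}
If $p\leq1/50$, then $4^p<1.03$ and the right-hand side exceeds $2.01$.

For $p\geq1/50$ we use Theorem~\ref{thm:binary}, which for $q=p$ says that
\begin{equation}\label{eq:binaryDiagonal}
(\absamen_p^p)^p\geq\min_{j\geq1}\frac{2b^j}{(j+1)(b-1)},\qquad b=2^{1-p}.
\end{equation}
The term with $j=1$ equals $2/(2-2^p)$, which exceeds $2.01$ because $2^p>1.01$. For $j\geq2$, the minimum of $b^j/(b-1)$ over $b>1$ is $j(1+\frac1{j-1})^{j-1}\geq2j$. So the remaining terms are at least $4j/(j+1)\geq8/3$.
\end{proof}

\section{The exact constant for \texorpdfstring{$p$}{p}-metric spaces}\label{sec:exact}

Throughout this section $q=p$, so $\rho=d^p$. Our goal is the following estimate, which shows that binary trees are extremal for $p\in[p_0,p_1]$. Recall that $p_0=\log_2(\sqrt5-1)$ and $p_1=\log_2(4/3)$.

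\begin{theorem}\label{thm:diagonalUpper}
Let $p\in(0,1)$ and $\bar p:=\max\{p,p_0\}$. Then $(\absamen_p^p)^p\leq(1-2^{\bar p-1})^{-1}$.
\end{theorem}

The proof runs from the leaves of an optimal tree to its root. The mass of each subtree is gathered at one point of $\NN$, and when two subtrees meet, one of the two gathering points has to be given up. Subsection~\ref{subsec:lemmas} contains two lemmas which govern this choice, and the proof itself is in Subsection~\ref{subsec:proofExact}.

\subsection{Two auxiliary inequalities}\label{subsec:lemmas}
The first lemma is a case of the classical cut criterion of Karlin and Novikoff \cite{KN}. We include its short proof.

\begin{lemma}\label{lem:cut}
Let $r>0$ and let $Z$ be uniformly distributed on $[1,1+2/r]$. Let $Y\geq1$ be a bounded random variable such that $\E Y\leq\E Z$ and
\[
\Prob(t<Y\leq t')\leq\tfrac r2(t'-t),\qquad1\leq t<t'.
\]
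Then $\E\phi(Y)\leq\E\phi(Z)$ for every concave nondecreasing $\phi\colon[0,\infty)\to\R$.
\end{lemma}
\begin{proof}
The function $D(t):=\Prob(Z>t)-\Prob(Y>t)$ is nonincreasing on $[1,1+2/r]$ and nonpositive on $[1+2/r,\infty)$. So there is $t_0\geq1$ such that $D\geq0$ on $[1,t_0)$ and $D\leq0$ on $(t_0,\infty)$. The right derivative $\phi'$ is nonnegative and nonincreasing, whence
\[
\E\phi(Z)-\E\phi(Y)=\int_1^\infty\phi'(t)D(t)\,dt\geq\phi'(t_0)\int_1^\infty D(t)\,dt=\phi'(t_0)(\E Z-\E Y)\geq0.\qedhere
\]
\end{proof}

The second lemma is where the exponent $p_0$ comes from.

\begin{lemma}\label{lem:split}
Let $p\in[p_0,3/4]$ and $s\in(0,1/2]$. Put
\[
r:=2^{1-p}-1,\qquad w_1:=(1-s)^p,\qquad w_2:=s^p,\qquad z:=1-w_1+w_2.
\]
Then there is $\gamma\in(0,1)$ such that
\begin{equation}\label{eq:split}
(1-\gamma)(1-\gamma+rz)\leq w_1\qquad\text{and}\qquad\gamma\big(2-\gamma+r(2-z)\big)\leq w_2.
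\end{equation}
\end{lemma}
\begin{proof}
The assumption $p\geq p_0$ means that $r\leq(\sqrt5-1)/2$, that is, $r^2+r\leq1$. Put
\[
y:=1-w_1,\qquad m:=\frac{3r}{4(1-r)}\in(0,2).
\]
Both $y$ and $z=y+w_2$ are positive increasing functions of $s$. At $s=1/2$ we have $z=1$ and $2y=1-r$.

\emph{Step 1.} We show that
\begin{equation}\label{eq:yz}
2y\leq(1-r)z^{1+m}.
\end{equation}
Equality holds at $s=1/2$, so it suffices to check that $y/z^{1+m}$ is nondecreasing in $s$, that is, $z/y\geq(1+m)z'/y'$. With $v:=s/(1-s)\in(0,1]$ we have
\[
\frac zy=1+\frac{v^p}{(1+v)^p-1},\qquad\frac{z'}{y'}=1+v^{p-1}.
\]
Hence the condition becomes $H(v)\geq1+m+mv^{1-p}$, where $H(v):=v/((1+v)^p-1)$. Since $v^{1-p}\leq p+(1-p)v$, it is enough to prove that
\begin{equation}\label{eq:H}
H(v)\geq1+m(1+p)+m(1-p)v,\qquad v\in(0,1].
\end{equation}
We have $1/H(v)=p\int_0^1(1+tv)^{p-1}\,dt$. Thus $pH$ is the harmonic mean of the positive concave functions $v\mapsto(1+tv)^{1-p}$, and so it is concave. Therefore we only need to check \eqref{eq:H} at the endpoints. At $v=1$,
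\[
H(1)=\frac1{2^p-1}=1+\frac{2r}{1-r}\geq1+2m.
\]
At the other endpoint $H(0^+)=1/p$, so we need $m(1+p)\leq(1-p)/p$. The function $t\mapsto(4-t)2^t$ is convex on $[0,1]$ because $3\log2>2$, so it is at most $4+2t$ there. For $t=1-p$ this gives $(3+p)r\leq3(1-p)$, or equivalently $4pr\leq3(1-p)(1-r)$. Consequently,
\[
m(1+p)\leq\frac9{16}\cdot\frac74\cdot\frac{1-p}p<\frac{1-p}p.
\]
This proves \eqref{eq:yz}.

\emph{Step 2.} As $r<7/8$, we have
\begin{equation}\label{eq:78}
1+r\leq\tfrac34\big(2+r-\tfrac38\big).
\end{equation}
By the intermediate value theorem there is therefore $\gamma\in(0,3z/8]$ with
\[
\gamma(2+r-\gamma)=\tfrac12(1+r)z.
\]
Substituting $2\gamma-\gamma^2=\frac12(1+r)z-r\gamma$, $w_1=1-y$ and $w_2=z-y$, we see that each of the two inequalities in \eqref{eq:split} is equivalent to
\[
2y\leq(1-r)z-2r\gamma(1-z).
\]
For $z=1$ this is \eqref{eq:yz}. For $z<1$ it follows from \eqref{eq:yz} once we show that
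\begin{equation}\label{eq:last}
\frac{2r\gamma}{(1-r)z}\leq\frac{1-z^m}{1-z}=m\int_0^1\big(t+(1-t)z\big)^{m-1}\,dt.
\end{equation}
By the choice of $\gamma$, the left-hand side of \eqref{eq:last} is at most
\[
k(z):=\frac{r(1+r)}{(1-r)(2+r-3z/8)}.
\]
The function $k$ is convex and increasing on $[0,1]$. We have $k(0)\leq1$ because $r^2+r\leq1$, and $k(1)\leq m$ by \eqref{eq:78}. If $m\leq1$, the right-hand side of \eqref{eq:last} is at least $m\geq k(z)$. If $1<m<2$, it is a concave function of $z\in[0,1]$ with values $1$ and $m$ at the endpoints, so again it is at least $k(z)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:diagonalUpper}}\label{subsec:proofExact}
If $p>3/4$, then $(1-2^{p-1})^{-1}>6>2e$ and Theorem~\ref{thm:upper} applies. So we assume that $p\leq3/4$. Put $r:=2^{1-\bar p}-1$ and let $Z$ be uniformly distributed on $[1,1+2/r]$. Then
\[
K:=\E Z=1+1/r=(1-2^{\bar p-1})^{-1}.
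\]
Fix finite $p$-metric spaces $0\in\NN\subset\MM$. For $a\in\R^\NN$ put $\sigma(a):=\sum_{x\in\NN}a_x$. For $v\in\MM$ and $L\geq0$ define
\[
\begin{split}
J_{a,v}(L)&:=\min_{x\in\NN}\Big(\|\mu_a-\sigma(a)\delta(x)\|^p_{\F_p(\NN)}+L\rho(x,v)\Big),\\
\Phi(a,v)&:=\E\,J_{a,v}\big(|\sigma(a)|^pZ\big).
\end{split}
\]
Being a minimum of nondecreasing affine functions, $J_{a,v}$ is concave and nondecreasing.

\begin{lemma}\label{lem:Phi}
Let $a,a_1,a_2\in\R^\NN$ and $u,v\in\MM$.
\begin{enumerate}[(a)]
\item\label{it:point} If $a$ vanishes outside $\{v\}$, then $\Phi(a,v)=0$.
\item\label{it:move} $\Phi(a,u)\leq\Phi(a,v)+K|\sigma(a)|^p\rho(u,v)$.
\item\label{it:root} $\|\mu_a\|^p_{\F_p(\NN)}\leq\Phi(a,0)$.
\item\label{it:merge} $\Phi(a_1+a_2,v)\leq\Phi(a_1,v)+\Phi(a_2,v)$.
\end{enumerate}
\end{lemma}
\begin{proof}
In \ref{it:point}, either $a=0$, or $v\in\NN$ and we take $x=v$. Part \ref{it:move} follows from $J_{a,u}(L)\leq J_{a,v}(L)+L\rho(u,v)$. Part \ref{it:root} follows from $Z\geq1$ and the $p$-triangle inequality, since $\|\sigma(a)\delta(x)\|^p_{\F_p(\NN)}=|\sigma(a)|^p\rho(x,0)$.

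To prove \ref{it:merge}, write $J:=J_{a_1+a_2,v}$, $J_i:=J_{a_i,v}$, $w:=|\sigma(a_1+a_2)|^p$ and $w_i:=|\sigma(a_i)|^p$. We may assume that $w_1\geq w_2$. For $x_1,x_2\in\NN$ we have, with norms taken in $\F_p(\NN)$,
\[
\|\mu_{a_1+a_2}-\sigma(a_1+a_2)\delta(x_1)\|^p\leq\sum_{i=1}^2\|\mu_{a_i}-\sigma(a_i)\delta(x_i)\|^p+w_2\big(\rho(x_1,v)+\rho(x_2,v)\big).
\]
Add $L\rho(x_1,v)$ to both sides and minimize over $x_1$ and $x_2$. This gives the first of the following two inequalities, and the second one is symmetric:
\begin{equation}\label{eq:twoOptions}
J(L)\leq J_1(L+w_2)+J_2(w_2),\qquad J(L)\leq J_1(w_1)+J_2(L+w_1).
\end{equation}
If $w_2=0$, then $w=w_1$, and \ref{it:merge} follows from the first inequality with $L=w_1Z$.

Suppose that $w_2>0$. Since $\Phi(ta,v)=|t|^p\Phi(a,v)$, we may rescale so that $w_1=(1-s)^{\bar p}$ and $w_2=s^{\bar p}$ for some $s\in(0,1/2]$. As $p/\bar p\leq1$, we have $w^{1/\bar p}\leq w_1^{1/\bar p}+w_2^{1/\bar p}=1$. Let $z$ and $\gamma$ be given by Lemma~\ref{lem:split} for the exponent $\bar p$. The event $B:=\{Z>1+2(1-\gamma)/r\}$ has probability $\gamma$. Define
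\[
(L_1,L_2):=\begin{cases}(Z+w_2,\;w_2)&\text{outside }B,\\(w_1,\;Z+w_1)&\text{on }B.\end{cases}
\]
From $w\leq1$ and \eqref{eq:twoOptions} we get
\begin{equation}\label{eq:coupling}
\Phi(a_1+a_2,v)\leq\E J(Z)\leq\E J_1(L_1)+\E J_2(L_2).
\end{equation}

The conditional mean of $Z$ is $1+(1-\gamma)/r$ outside $B$ and $1+(2-\gamma)/r$ on $B$. So \eqref{eq:split} gives
\[
\E L_1-w_1=(1-\gamma)\Big(z+\frac{1-\gamma}r\Big)\leq\frac{w_1}r,\qquad
\E L_2-w_2=\gamma\Big(2-z+\frac{2-\gamma}r\Big)\leq\frac{w_2}r.
\]
Thus $Y_i:=L_i/w_i$ satisfies $\E Y_i\leq\E Z$. Also $Y_i\geq1$, because $Z\geq1\geq w_i$. Finally, if $1\leq t<Y_i\leq t'$, then $L_i=Z+w_{3-i}$, so $Z$ lies in a fixed interval of length $w_i(t'-t)\leq t'-t$. This has probability at most $\frac r2(t'-t)$. Hence Lemma~\ref{lem:cut} applies to $Y_i$ and $\phi(t):=J_i(w_it)$, and yields $\E J_i(L_i)\leq\E J_i(w_iZ)=\Phi(a_i,v)$. Together with \eqref{eq:coupling} this proves \ref{it:merge}.
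\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:diagonalUpper}]
Let $a\in\R^\NN$ and $T\in\TT(\MM)$. For $v\in\MM$, let $a^v\in\R^\NN$ agree with $a$ on $V_v^T\cap\NN$ and vanish elsewhere, so that $\sigma(a^v)=c_T(v,a)$. The vector $a^v-\sum_{x\in\desc_T(v)}a^x$ vanishes outside $\{v\}$. By parts \ref{it:point}, \ref{it:merge} and \ref{it:move} of Lemma~\ref{lem:Phi},
\[
\Phi(a^v,v)\leq\sum_{x\in\desc_T(v)}\Phi(a^x,v)\leq\sum_{x\in\desc_T(v)}\Big(\Phi(a^x,x)+K|c_T(x,a)|^p\rho(x,v)\Big).
\]
Summing over $v\in\MM$ and cancelling, we get $\Phi(a,0)\leq K\,T(a)^p$. By part \ref{it:root}, $\|\mu_a\|^p_{\F_p(\NN)}\leq K\,T(a)^p$. It remains to minimize over $T$ and apply Theorem~\ref{thm:formula}.
\end{proof}

\begin{corollary}\label{cor:exact}
We have $\absamen_p^p\leq(1-2^{p-1})^{-1/p}$ for $p\in[p_0,1)$ and $\absamen_p^p\geq(1-2^{p-1})^{-1/p}$ for $p\in(0,p_1]$. In particular, equality holds for $p\in[p_0,p_1]$.
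\end{corollary}
\begin{proof}
The upper bound is Theorem~\ref{thm:diagonalUpper}. If $p\leq p_1$, then $b=2^{1-p}\geq3/2$, so the sequence $b^j/(j+1)$, $j\geq1$, is nondecreasing. The minimum in \eqref{eq:binaryDiagonal} is then attained at $j=1$ and equals $b/(b-1)=(1-2^{p-1})^{-1}$.
\end{proof}

\section{Open questions}\label{sec:open}

For metric spaces and $p\in(0,1)$ we have shown that
\[
2<\absamen_p^1\leq\min\{2e,(2-2^p)^{-1/p}\},
\]
and that $\absamen_p^1$ tends to $2$ as $p\to0$ and to $2e$ as $p\to1^-$. We do not know its exact value for any single $p\in(0,1)$.

\begin{question}
What is the value of $\absamen_p^1$ for $p\in(0,1)$? Is it an increasing function of $p$ on this interval?
\end{question}

For $p$-metric spaces, \eqref{eq:127} and Theorem~\ref{thm:diagonalUpper} show that all cluster points of $(\absamen_p^p)^p$ as $p\to0$ lie between $127/63$ and $(3+\sqrt5)/2$.

\begin{question}
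What is the limiting behaviour of $(\absamen_p^p)^p$ as $p\to0$? For which $p$ outside $[p_0,p_1]$, if any, does the formula in Theorem~\ref{thmx:exact} remain true?
\end{question}

\end{document}
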